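# Concentration of Measure at Many Levels in Product Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Talagrand's convex hull inequality says that most points of a product space can be moved into a given large set by changing few coordinates, however these are weighted. We show that the changes can at the same time be confined to few blocks at every level of an arbitrary hierarchy of blocks. If the blocks containing any one coordinate have total weight at most $\theta$, the inequality persists with its constant $4$ replaced by $4(1+K\theta)^2$. This dependence on $\theta$ is optimal apart from the value of $K$, and the blocks must be nested. When the penalties are fixed in advance, the number of levels causes no loss at all. This answers a question of Talagrand.

**Table of Contents**

1. Introduction

I. Inequalities

2. Control by one point
3. Convex hull (3.1 The basic result; 3.2 A coupling by ranks; 3.3 Estimates; 3.4 The second direction)
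4. Optimality

II. Application

5. Suprema of sums of nested variables

## 1. Introduction

If a set $A$ carries half of the mass of a product of $N$ probability spaces, then most points can be moved into $A$ by changing about $\sqrt N$ coordinates. This tells us how many coordinates must change. The present paper is about where they can be made to lie.

Let $P=\mu_1\otimes\dots\otimes\mu_N$ be a product probability on $\Omega=\Omega_1\times\dots\times\Omega_N$. The central result of [T1], Theorem 4.1.1 there, states that

$$\int\exp\tfrac14 f_c^2(A,x)\,dP(x)\le\frac1{P(A)},\qquad f_c^2(A,x)=\min_\nu\sum_{i\le N}\nu(y_i\ne x_i)^2, \tag{1.1}$$

where $\nu$ ranges over the probabilities on $A$. Its strength is that the coordinates may be weighted *after* $x$ is known.

Suppose now that the coordinates are grouped into blocks, these into larger blocks, and so on. Inequality (1.1) applies to each level separately, but it gives a different $\nu$ for each level. The problem is to serve all levels at once. In [T1, Section 2.5], Talagrand does this for two levels with fixed penalties, and asks what can be said for many levels. His method loses a constant factor at each level, so its bounds grow exponentially with the number of levels (see [T1, Proposition 11.5.4]).

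We call *hierarchy* a family $\mathcal T$ of nonempty subsets of $\{1,\dots,N\}$, the *blocks*, any two of which are nested or disjoint. We write $x_v=(x_i)_{i\in v}$. Given weights $a_v>0$, set

$$f^2(A,x)=\min_\nu\Big[\sum_{i\le N}\nu(y_i\ne x_i)^2+\sum_{v\in\mathcal T}a_v^2\,\nu(y_v\ne x_v)^2\Big],\qquad \theta=\max_{i\le N}\sum_{v\ni i}a_v. \tag{1.2}$$

Our main result, Theorem 3.1.1, is that

$$\int\exp\frac{f^2(A,x)}{4(1+175\,\theta)^2}\,dP(x)\le\frac1{P(A)}. \tag{1.3}$$

We have $f\ge f_c$, and (1.3) is exactly (1.1) when there are no blocks. Neither the sizes of the blocks nor the number of levels appears in (1.3). For instance, blocks at height $k$ may receive the weight $k^{-2}$ in a hierarchy of any depth.

Section 4 shows that (1.3) has the right form. The factor $(1+175\theta)^2$ cannot be replaced by anything smaller than $(1+\theta/6)^2$. Thus, for $L$ levels of weight one, the best constant is of order $L^2$. For the rows and columns of a matrix, which are not nested, no inequality of this type holds. We have not determined the best coefficient of $\theta$.

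Section 2 treats penalties that do not depend on $x$, which is the setting of Talagrand's question. There the one-level inequality extends to any number of levels with the same constants. Comparing the two results reveals something that is invisible at one level: with $L$ levels, letting the weights depend on $x$ enlarges the fluctuations by a factor of order $\sqrt L$. Section 5 spells this out, and applies (1.3) to suprema of sums of strongly dependent variables.

We now discuss methods. We use the transportation approach of Marton [M1], [M2], in which one couples the coordinates one after the other. This approach gives (1.1) with its constant (Dembo [D]; see [B-L-M, Chapter 8]). It has since been extended to dependent variables [S] and to general costs [G-R-S-T], and other strengthenings of (1.1) appear in [T2]. To our knowledge, none of these works controls several levels at once. The exponential loss mentioned above arose in the study of random matchings; see [F] for recent work on that problem.

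In Marton's coupling, the probability that a block changes is roughly the sum of the probabilities that its coordinates change, which is far too large. We make the *same* outcomes responsible for all the changes inside a block. If these outcomes are too few, their conditional probability given $x$ becomes unstable. The coupling of Section 3.2 balances the two effects, and it is the new ingredient of the paper.

# I. Inequalities

## 2. Control by one point

The results hold for Polish spaces $\Omega_i$ and compact sets $A$ with $P(A)>0$. We prove them for finite spaces in which every point has positive mass; Remark 3.1.4 gives the passage to the general case. We number the coordinates so that every block is an interval.

We write $H(\nu\mid\mu)$ for relative entropy, and $H(\nu)=H(\nu\mid P)$. If $X$ has law $\nu$, let $\nu_i$ be the conditional law of $X_i$ given $X_{<i}$. The chain rule states that $H(\nu)=E\sum_iH(\nu_i\mid\mu_i)$.

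Consider nested partitions $\mathcal P_1,\dots,\mathcal P_L$ of $\{1,\dots,N\}$ and numbers $\alpha_{k,v}\ge0$. Set

$$d(x,y)=\sum_{k\le L}\sum_{v\in\mathcal P_k}\alpha_{k,v}1_{\{x_v\ne y_v\}},\qquad \sigma=\sum_{k\le L}\Big(\sum_{v\in\mathcal P_k}\alpha_{k,v}^2\Big)^{1/2}.$$

**Theorem 2.1.** *If $\sigma>0$ and $t\ge t_0=\sqrt{\tfrac12\log(1/P(A))}$, then*
$$P(d(\cdot,A)\ge\sigma t)\le\exp(-2(t-t_0)^2).$$

**Comment.** For one level this is [T1, (2.2.7)]. Suppose that level $k$ has $N_k$ blocks, and that $x$ and $y$ differ in $n_k$ of them. The theorem says that any fixed weighted average of the ratios $n_k/\sqrt{N_k}$ obeys the same bound as a single ratio.

The theorem rests on the following coupling. For a single chain of $\sigma$-fields, simultaneously maximal couplings go back to Griffeath [G]. The rerouting step in the proof is the usual one for flows.

**Lemma 2.2.** *Given a hierarchy and a probability $\nu$, there is a coupling $(X,Y)$ of $\nu$ and $P$ such that, for each block $v$, the probability that $X_v\ne Y_v$ is at most $E\Delta_v$. Here $\Delta_v$ is the total variation distance between $\bigotimes_{i\in v}\mu_i$ and the law of $X_v$ given the coordinates to the left of $v$.*

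*Proof.* We use induction on $N$. For $N=1$, take a maximal coupling. For $N>1$, split $\{1,\dots,N\}$ into consecutive intervals $c_1,\dots,c_m$, namely the maximal proper blocks and the remaining single coordinates. Let $\nu^j$ agree with $\nu$ on $c_1\cup\dots\cup c_j$, the other coordinates being independent with laws $\mu_i$.

Apply the induction hypothesis in $c_j$, conditionally on the earlier coordinates. This gives a coupling $\pi_j$ of $\nu^j$ and $\nu^{j-1}$ that changes only $c_j$. The marginals of $\pi=\sum_j\pi_j$ have difference $\nu-P$, and $\pi(x_v\ne y_v)\le E\Delta_v$ for each proper block $v$.

Among the positive measures with these two properties, choose one of least total mass. It cannot charge both a pair $(x,z)$ and a pair $(z,y)$. Otherwise we could reroute some mass through $(x,y)$, lowering the total mass without increasing any $\pi(x_v\ne y_v)$. Its marginals are therefore $(\nu-P)_+$ and $(\nu-P)_-$. Adding $\min(\nu,P)$ on the diagonal gives a maximal coupling, which also satisfies the bound for the whole index set. ∎

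*Proof of Theorem 2.1.* By Pinsker's inequality, $E\Delta_v\le(\frac12E\sum_{i\in v}H(\nu_i\mid\mu_i))^{1/2}$. Cauchy–Schwarz on each level gives $E\,d(X,Y)\le\sigma\sqrt{H(\nu)/2}$. Apply this to $P(\cdot\mid A)$ and to $P(\cdot\mid B)$, where $B=\{d(\cdot,A)\ge\sigma t\}$. The triangle inequality gives $t\le t_0+\sqrt{\frac12\log(1/P(B))}$. ∎

## 3. Convex hull

### 3.1. The basic result

We keep the notation (1.2). An *item* $u$ is either a coordinate $i$, with $\lambda_i=1$, or a block $v$, with $\lambda_v=a_v^2$. Thus $f^2(A,x)=\min_\nu\sum_u\lambda_u\,\nu(y_u\ne x_u)^2$.

**Theorem 3.1.1.** *Set $\kappa=(1+175\theta)^2$. Then*
$$\int\exp\frac{f^2(A,x)}{4\kappa}\,dP(x)\le\frac1{P(A)}. \tag{3.1.1}$$
*Moreover, for $t\ge t_1=\sqrt{2\log(1/P(A))}$,*
$$P\big(f(A,\cdot)\ge t\sqrt\kappa\big)\le\exp\big(-\tfrac12(t-t_1)^2\big). \tag{3.1.2}$$

The second statement extends [T1, Corollary 4.2.5]. The following lemma shows how the theorem is used.

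**Lemma 3.1.2.** *For every $x$ and all numbers $\alpha_u\ge0$, there is $y\in A$ with*
$$\sum_u\alpha_u1_{\{x_u\ne y_u\}}\le f(A,x)\Big(\sum_u\alpha_u^2/\lambda_u\Big)^{1/2}.$$

*Proof.* Average the left side over the minimizing $\nu$, and use Cauchy–Schwarz. ∎

For probabilities $\nu,\nu'$ on $\Omega$, set
$$T(\nu,\nu')=\min E\sum_u\lambda_u\Pr(X_u\ne Y_u\mid X)^2,$$
where the minimum is over couplings with $X\sim\nu$ and $Y\sim\nu'$. This cost is not symmetric, and we need both directions.

**Proposition 3.1.3.** *Assume that $0<\theta\le1/32$ and that $\sum_{v\ni i}a_v\le\theta$ for each $i$. Then, for every $\nu$,*
$$T(\nu,P)\le(2+49\theta)H(\nu), \tag{3.1.3}$$
$$T(P,\nu)\le(2+700\theta)H(\nu). \tag{3.1.4}$$

*Proof of Theorem 3.1.1.* Both costs are at most $2\kappa H(\nu)$. This is clear for $0<\theta\le1/32$, and the case $\theta=0$ follows by a limit. For $\theta>1/32$, divide the $a_v$ by $32\theta$. This divides the costs by at most $(32\theta)^2$, and $(32\theta)^2(1+350/32)\le\kappa$.

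Compose optimal couplings into a Markov chain $X,Z,Y$ with laws $\nu,P,\nu'$. Then
$$\Pr(X_u\ne Y_u\mid X)\le\Pr(X_u\ne Z_u\mid X)+E[\Pr(Z_u\ne Y_u\mid Z)\mid X].$$
The inequalities of Minkowski and Jensen give $\sqrt{T(\nu,\nu')}\le\sqrt{T(\nu,P)}+\sqrt{T(P,\nu')}$. With $\nu'=P(\cdot\mid A)$, we obtain
$$\int f^2(A,x)\,d\nu(x)\le2\kappa\Big(\sqrt{H(\nu)}+\sqrt{\log(1/P(A))}\Big)^2\le4\kappa\Big(H(\nu)+\log\frac1{P(A)}\Big).$$
For (3.1.1), take $d\nu$ proportional to $e^{f^2/4\kappa}dP$. For (3.1.2), take $\nu=P(\cdot\mid f\ge t\sqrt\kappa)$ in the first inequality. ∎

**Remark 3.1.4.** Let the $\Omega_i$ be Polish and $A$ compact. Take finite Borel partitions of the $\Omega_i$ whose mesh tends to zero for a totally bounded compatible metric. Apply the finite result to the set $A_n$ of product cells of positive measure that meet $A$. Note that $P(A_n)\ge P(A)$.

Fix $x$ and a set $I$ of indices. Suppose that, for infinitely many $n$, some point of $A$ lies in the same cells as $x$ outside $I$. By compactness, some point of $A$ agrees with $x$ outside $I$. As there are finitely many sets $I$, for large $n$ the distance from $x$ to $A$ is at most its discretized version. Fatou's lemma now extends Theorems 2.1 and 3.1.1.

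### 3.2. A coupling by ranks

We turn to Proposition 3.1.3. Since $T$ is lower semicontinuous and $H$ is continuous, we may assume that $\nu$ charges every point.

We construct $X_i$ and $Z_i$ in steps $i=1,\dots,N$. We also keep a number $U\in[0,1]$, the *rank*, which is initially uniform. The outcomes of lowest rank will make the changes. Let $\mathcal F_i=\sigma(X_1,\dots,X_i)$, and let $\mathcal G_i$ be generated by all random choices made up to the end of step $i$. At that time, $U$ will be uniform given $\mathcal F_i$.

Add a fictitious block $*$ with $a_*=\theta$. It is regarded as strictly containing all other blocks, and it is not an item. We write $u\prec v$ when $u$ is a coordinate of $v$ or a block strictly contained in $v$. An item is *completed* at time $i$ if it is contained in $\{1,\dots,i\}$. For completed items, and for blocks $v$ including $*$, set
$$E_u=\{X_u\ne Z_u\},\qquad s_u(i)=\Pr(E_u\mid\mathcal F_i),$$
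$$W_v(i)=\sum_{u\prec v,\ u\text{ completed}}\lambda_us_u(i)^2,\qquad z_v(i)=\sqrt{W_v(i)/a_v}.$$

Each block $v$, including $*$, carries a *marker* $t_v$, initially zero. Markers depend on $X$ only. We denote by $q$ the value of $t_*$ at the start of the current step.

Step $i$ uses two $\mathcal F_{i-1}$-measurable probabilities $\xi,\eta$ on $\Omega_i$, specified below. Set $m=q\mu_i+(1-q)\eta$. The step has three parts, each of which uses fresh randomness.

**(a) Drawing.** Draw $Z_i$ from $\mu_i$ if $U\le q$, and from $\eta$ otherwise. Given $\mathcal F_{i-1}$, its law is $m$. For each $z$ with $m(z)>\xi(z)$, select the outcomes of lowest rank in $\{Z_i=z\}$, up to conditional probability $m(z)-\xi(z)$. On the selected outcomes a *move* occurs: draw $X_i$ from the normalized measure $(\xi-m)_+$. Elsewhere, set $X_i=Z_i$.

Then $X_i$ has law $\xi$ given $\mathcal F_{i-1}$. Given $\mathcal F_i$, a move has probability $g_+$, where
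$$g=g_i=1-m(X_i)/\xi(X_i).$$

**(b) Ranking.** If a move occurred, draw the new rank uniformly from $[0,g_+]$. Otherwise, apply to the old rank the nondecreasing map that makes it uniform on $[g_+,1]$, given $\mathcal F_i$ and the absence of a move. For each $v\ni i$, replace $t_v$ by $(t_v+\omega g)_+$. Here $\omega=1-t_v$ in Case I below, and $\omega=1$ in Case II.

**(c) Shuffling.** Call a block *open* if it contains both $i$ and $i+1$. Choose an open block $v$, possibly $*$, that minimizes $\max(t_v,z_v(i))$. Set $p=\min(1,\max(t_v,z_v(i)))$. If $U\le p$, redraw $U$ uniformly from $[0,p]$. For every open block $w$, replace $t_w$ by $\max(t_w,p)$.

Part (c) is performed only for $i<\tau$, where $\tau$ is defined below. Let $\nu_i$ be the conditional law of coordinate $i$ under $\nu$, given that the earlier coordinates equal $X_{<i}$.

**Case I.** Take $\xi=\nu_i$, $\eta=\mu_i$ and $\tau=N$. Set $h_i=H(\nu_i\mid\mu_i)$. Then $X\sim\nu$ and $Z\sim P$.

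**Case II.** Set $\rho=\nu_i/\mu_i$ and $B_i=\{\rho<3/4\}$. Define a density $\tilde\rho$ by
$$\tilde\rho=1\ \text{ on }B_i,\qquad \tilde\rho=\rho-\chi\,(\rho-1)_+\ \text{ outside }B_i,$$
where $\chi\in[0,1]$ is chosen so that $\int\tilde\rho\,d\mu_i=1$. Take $\xi=\mu_i$ and $\eta=\tilde\rho\mu_i$, and set $h_i=(1-q)H(\nu_i\mid\mu_i)$.

An *alarm* occurs at step $i$ if $X_i\in B_i$, or if $\max(t_*,z_*(i))>1/4$ after part (b). Let $\tau$ be the time of the first alarm, or $N$ if there is none. For $i>\tau$, take instead $\xi=\eta=\mu_i$ and $h_i=0$, so that $g=0$ and nothing moves.

In Case II we have $X\sim P$. Up to time $\tau$, we have $g=(1-q)(1-\tilde\rho(X_i))\le1/4$. Every shuffle has $p\le1/4$. Consequently,
$$q\le1/4\ \text{ at every step } i\le\tau,\qquad t_*\le1/2\ \text{ at all times}. \tag{3.2.1}$$

Define the convex function $\psi$ by $\psi(g)=g^2$ for $g\ge-1$, and $\psi(g)=2|g|-1$ for $g<-1$. In both cases,
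$$E[g\mid\mathcal F_{i-1}]=0,\qquad E[g_+^2\mid\mathcal F_{i-1}]\le2h_i,\qquad E[\psi(g)\mid\mathcal F_{i-1}]\le8h_i. \tag{3.2.2}$$

To see this, let $\ell(r)$ be either $r-1-\log r$ or $r\log r-r+1$. Comparing second derivatives gives
$$(1-r)_+^2\le2\ell(r),\qquad \psi(1-r)\le8\ell(r). \tag{3.2.3}$$
In Case I, use the first function with $r=1-g$. In Case II, use the second with $r=\rho$, noting that $g$ lies between $0$ and $(1-q)(1-\rho(X_i))$.

### 3.3. Estimates

Consider an event $E$ that has already been determined. Its *oscillation* $o(E)$ is the length of the essential range of the function $\varphi(r)=\Pr(E\mid\mathcal F,U=r)$. Here $\mathcal F$ is generated by the coordinates of $X$ drawn so far, and $U$ is the current rank.

**Lemma 3.3.1.**

*(i) For $t\le q$, the union of $\{U\le t\}$ and the event of a move becomes, after (b), the event $\{U\le(t+\omega g)_+\}$. Here $\omega=1-t$ in Case I and $\omega=1$ in Case II.*

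*(ii) The oscillation of an event never increases.*

*(iii) If $E\in\mathcal G_{i-1}$ is contained in $\{U\le q\}$ at the start of step $i$, then, with $o(E)$ taken at that time,*
$$|\Pr(E\mid\mathcal F_i)-\Pr(E\mid\mathcal F_{i-1})|\le o(E)\min(1,|g|).$$

*Proof.* Work conditionally on $\mathcal F_{i-1}$, and fix the value $x$ of $X_i$.

(i) The event $\{U\le t,\ Z_i=x\}$ has probability $t\mu_i(x)$. Part (a) either adds moves of mass $g\xi(x)$, or removes mass $|g|\xi(x)$ starting from the lowest ranks. The resulting event has conditional probability $(t\mu_i(x)/\xi(x)+g)_+=(t+\omega g)_+$. It is an initial segment for the new rank.

(ii) Given the old rank, the new random choices are independent of $E$. Hence each new value of $\varphi$ is an average of old values.

(iii) Call the two conditional probabilities $s'$ and $s$. Both are averages of $\varphi$, so $|s'-s|\le o(E)$. The computation in (i) gives
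$$\xi(x)s'=\mu_i(x)s+g\,\xi(x)\bar\varphi,$$
where $\bar\varphi$ is another average of $\varphi$. In Case I this reads $s'-s=g(\bar\varphi-s)$. In Case II it reads $s'-s=g\bar\varphi$, and $0\le\bar\varphi\le o(E)$ because $\varphi$ vanishes on $(q,1]$. ∎

The updates of the markers preserve their order, so $t_v\le t_*$. By (i), until the end of $v$, every outcome that has moved inside $v$ satisfies $U\le t_v$. Also, once $U\le t_*$ holds, it continues to hold. In particular, (iii) applies to every $E_u$.

The next lemma is the reason for shuffling. Its bound does not depend on how many items have been completed.

**Lemma 3.3.2.** *At the start of each step $i\le\tau$,*
$$\sum_{u\text{ completed}}\lambda_u\,o(E_u)^2\le2\theta.$$

*Proof.* Consider a shuffle that chooses $v$. For each completed $u\prec v$, we have $E_u\subset\{U\le p\}$. After the shuffle, $o(E_u)\le s_u/p$ if $0<p<1$, and $o(E_u)=0$ otherwise. When $p<1$ we have $p\ge z_v$. Hence
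$$\sum_{u\prec v,\ u\text{ completed}}\lambda_u\,o(E_u)^2\le a_v. \tag{3.3.1}$$
Assign all these items to $v$, cancelling their earlier assignments.

We claim that after each shuffle every completed item is assigned to an open block. Let $v$ be the block chosen at step $i$. A completed item $u$ that does not satisfy $u\prec v$ is disjoint from $v$, so it was completed earlier. By induction, it is assigned to a block $w$ that was open at step $i-1$. This block contains $u$ and $i$, so it contains $v$ and is still open. This proves the claim.

The items assigned to a block $w$ were all assigned at the last shuffle that chose $w$. By (3.3.1) and Lemma 3.3.1(ii), they contribute at most $a_w$. The open blocks have total weight at most $\theta+a_*=2\theta$. ∎

For a block $v$, including $*$, set $H_v=E\sum_{i\in v}h_i$. Let $\bar W_v$ and $\bar t_v$ be the values of $W_v$ and $t_v$ after part (b) of the last step of $v$. Set $\bar z_v=\max_{i\in v}z_v(i)$.

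**Lemma 3.3.3.** $\ E\max(\bar t_v,\bar z_v)^2\le 8E\bar W_v/a_v+16H_v$.

*Proof.* During the steps of $v$, follow $e=(t_v-\max_jz_v(j))_+\in[0,1]$, where $j$ runs over the steps of $v$ so far. A shuffle does not increase $e$, because $p\le\max(t_v,z_v(i))$ for every open $v$.

Part (b) replaces $e$ by at most $(e+\omega g)_+$, where $\omega\in[0,1]$ is $\mathcal F_{i-1}$-measurable. For $0\le e\le1$, we have
$$(e+\omega g)_+^2\le e^2+2e\omega g+\psi(g).$$
By (3.2.2), the final value of $e$ satisfies $Ee^2\le8H_v$.

Next, $z_v(i)$ is a submartingale, since it is the Euclidean norm of a vector of martingales to which new coordinates are added. Doob's inequality gives $E\bar z_v^2\le4E\bar W_v/a_v$. Finally, $\max(\bar t_v,\bar z_v)\le\bar z_v+e$. ∎

**Lemma 3.3.4.** *We have $E\bar W_v\le(2+49\theta)H_v\le4H_v$. The items that are blocks contribute at most $49\theta H_v$ to this expectation.*

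*Proof.* We use induction on the size of $v$, treating $*$ last. Each $s_u$ is a martingale after the completion of $u$. Thus $E\bar W_v$ is the sum of three terms.

The first comes from the coordinates at the time of their completion. Since $s_i(i)=(g_i)_+$, it is at most $2H_v$.

The second comes from the blocks $u\prec v$ at the time of their completion, when $s_u\le\bar t_u$. By Lemma 3.3.3 and the induction hypothesis, it is at most
$$\sum_{u\prec v}(32a_u+16a_u^2)H_u\le(32\theta+16\theta^2)H_v\le33\theta H_v.$$

The third comes from the squared martingale increments, which vanish after $\tau$. Note that $\min(1,|g|)^2\le\psi(g)$. By Lemma 3.3.1(iii), Lemma 3.3.2 and (3.2.2), this term is at most $2\theta\cdot8H_v$. ∎

In Case I we have $H_*=H(\nu)$ and $T(\nu,P)\le E\bar W_*$. This proves (3.1.3).

### 3.4. The second direction

We prove (3.1.4) by induction on $N$. Set $C=2+700\theta$ and run Case II. The vector $Z$ follows $\nu$, up to a small correction, only while its rank stays above $t_*$. We first complete it to a vector of law $\nu$.

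**Step 1.** Let $R$ be the last step $i\le\tau$ that starts with $U>q$. Then $R\ge1$ almost surely. We have $\{R\ge i\}\in\mathcal G_{i-1}$, and
$$\Pr(R\ge i\mid\mathcal F_{i-1})=(1-q)1_{\{i\le\tau\}}. \tag{3.4.1}$$
On $\{R\ge i\}$, no move has occurred before step $i$, so $Z_{<i}=X_{<i}$.

For $i\le R$, set $Y_i=Z_i$, with one exception. If $Z_i\in B_i$, then with probability $1-\rho(Z_i)$ we make a *replacement*: we draw $Y_i$ from the normalized measure $(\rho-1)_+\mu_i$. We count this choice as part of step $i$.

Since $m=\xi$ on $B_i$, no move starts or ends in $B_i$. So a replacement occurs only when $X_i=Z_i\in B_i$, and then $i=R=\tau$. The replacement transforms $\tilde\rho\mu_i$ into $\rho\mu_i$. Thus, on $\{R\ge i\}$ and given $\mathcal G_{i-1}$, the variable $Y_i$ has the conditional law prescribed by $\nu$ after $Y_{<i}$.

**Step 2.** Given $\mathcal G_R$, the vector $Z_{>R}$ has law $\bigotimes_{i>R}\mu_i$. Apply the induction hypothesis to the coordinates after $R$, the measure $\nu(\cdot\mid Y_{\le R})$, and the traces of the blocks on these coordinates. If several traces coincide, merge them and add their weights, which only increases the cost. Use the resulting coupling to draw $Y_{>R}$ from $Z_{>R}$, with fresh randomness. Then $Y\sim\nu$.

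Let $s'_u$ be the conditional probability, given $\mathcal G_N$, that this last operation changes the item $u$. By (3.4.1) and the chain rule,
$$E\sum_u\lambda_u(s'_u)^2\le C\,E\,H\Big(\nu(\cdot\mid Y_{\le R})\ \Big|\ \bigotimes_{i>R}\mu_i\Big)=C\,(H(\nu)-H_*). \tag{3.4.2}$$

Set $S_u=\Pr(X_u\ne Y_u\mid X)$. It suffices to show that the sum $\sum_u\lambda_uS_u^2$ exceeds $\sum_u\lambda_uE[(s_u')^2\mid X]$ by at most $CH_*$ in expectation.

Items lying entirely after $\tau$ give no excess, by Jensen's inequality. For the others we use the following consequence of Cauchy–Schwarz. If $J$ is an event with $j=\Pr(J\mid X)<1$, and $b\ge0$, then
$$\big(b+E[1_Js_u'\mid X]\big)^2\le\frac{b^2}{1-j}+E[(s_u')^2\mid X]. \tag{3.4.3}$$

**Step 3.** We treat the blocks. When an alarm occurs, bound $S_v$ by $1$ for the blocks containing $\tau$. Their total contribution is at most $\theta^2$.

For $i\le\tau$, (3.2.3) and (3.2.1) give $\mu_i(B_i)\le32H(\nu_i\mid\mu_i)\le43h_i$. By Lemmas 3.3.3 and 3.3.4,
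$$\Pr(\text{alarm})\le43H_*+16(32/\theta+16)H_*\le522H_*/\theta.$$
These blocks therefore give an expected excess of at most $522\theta H_*$.

The remaining blocks are completed at time $\tau$ and contain no replacement. For them, $s'_v=0$ outside $J=\{R<\tau\}$. This event is contained in $\{U\le t_*\}$ at the final time, so $j\le1/2$. By (3.4.3), the excess is at most $2\lambda_vs_v(N)^2$. By Lemma 3.3.4, the expected total is at most $98\theta H_*$.

**Step 4.** We treat the coordinates $i\le\tau$. Here we cannot afford to lose a constant factor. Let $J_i$ be the event that $R<i$ and that no move occurs at step $i$. For $n\ge i$, set
$$w_i(n)=1-\Pr(J_i\mid\mathcal F_n),\qquad k_i=\Pr(\text{replacement at }i\mid\mathcal F_i),$$
$$\Psi_i(n)=\frac{(s_i(n)+k_i)^2}{w_i(n)}.$$
If $k_i\ne0$, then $\tau=i$ and none of these conditional probabilities changes later. We have
$$S_i\le s_i(N)+k_i+E[1_{J_i}s_i'\mid X],$$
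so by (3.4.3) the excess is at most $\Psi_i(N)$.

We first compute $\Psi_i(i)$. If $\rho(X_i)\ge1$, then $s_i(i)=k_i=0$. If $\rho(X_i)<1$, then $s_i(i)+k_i=(1-q)(1-\rho(X_i))$ and $w_i(i)=1-q$. Hence
$$\Psi_i(i)=(1-q)(1-\rho(X_i))_+^2,\qquad E[\Psi_i(i)\mid\mathcal F_{i-1}]\le2h_i.$$

Now consider a later step $n\le\tau$, so that $k_i=0$. Let $s,w$ be the values of $s_i,w_i$ before this step, and let $\hat s,\hat w$ be their values after it. We have the identity
$$\frac{\hat s^2}{\hat w}-\frac{s^2}w=\frac{2s}w(\hat s-s)-\frac{s^2}{w^2}(\hat w-w)+\frac1{\hat w}\Big(\hat s-s-\frac sw(\hat w-w)\Big)^2.$$
The first two terms on the right have conditional mean zero.

Both $E_i$ and $J_i$ are contained in $\{U\le q\}$. By (3.2.1), we have $s\le o(E_i)/4$, $w\ge3/4$ and $\hat w\ge1/2$. By Lemma 3.3.1(iii), the last term is at most
$$2\,(4/3)^2\,o(E_i)^2\min(1,|g_n|)^2\le4\,o(E_i)^2\,\psi(g_n).$$
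Sum over $i<n$, and use Lemma 3.3.2 and (3.2.2). The expected increase at step $n$ is at most $64\theta h_n$. Therefore
$$E\sum_{i\le\tau}\Psi_i(N)\le(2+64\theta)H_*.$$

The total expected excess is at most $(2+64\theta+98\theta+522\theta)H_*\le CH_*$. Together with (3.4.2), this proves (3.1.4). ∎

## 4. Optimality

Fix numbers $a_1,\dots,a_L\in(0,1]$. Consider hierarchies formed by $L$ nested partitions, where the blocks of the $k$-th finest partition have weight $a_k$. Then $\theta=\sum_ka_k$.

**Theorem 4.1.** *If (3.1.1) holds with a constant $\kappa$ for all such hierarchies, all product measures and all sets, then $\kappa\ge(1+\theta/6)^2$. Moreover, there is an example with $P(A)\ge1/2$ and*
$$P\big(f(A,\cdot)\ge\tfrac12(1+\theta/6)\big)\ge\tfrac14.$$

*Proof.* Say that nonnegative functions $\alpha_u$ *certify* a function $F$ if, for all $x$ and $y$,
$$F(x)-F(y)\le\sum_u\alpha_u(x)1_{\{x_u\ne y_u\}}.$$
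Set $\|\alpha\|^2=\sum_u\alpha_u^2/\lambda_u$. Let $V_k$ be the supremum of $\operatorname{Var}F/E\|\alpha\|^2$ over finite product spaces with $k$ levels, of weights $a_1,\dots,a_k$.

**Step 1.** We show that $\sqrt{V_k}\ge1+(a_1+\dots+a_k)/6$. For $k=0$, take $F=\alpha_1=1_E$ on one coordinate, and let $\mu_1(E)\to0$.

Assume the bound for $k-1$, and let $r\ge1$ be the square of its right side. Given $\varepsilon>0$, take a certified $F$ of mean $0$ and variance $1$, with $E\|\alpha\|^2\le(1+\varepsilon)/r$. Let $G$ be the sum of $n$ independent copies of $F$, divided by $\sqrt n$. As $n\to\infty$, $G$ becomes standard normal, with uniformly bounded exponential moments. Its natural certificate has a squared norm that is bounded and converges in probability to $E\|\alpha\|^2$.

Declare the union of all the coordinates to be a block of level $k$. Set $\delta^2=a_k/\sqrt r\le1$ and $F'=e^{\delta G}/\delta$. The function $e^{\delta s}/\delta$ lies above its tangent at $s=G(x)-\delta$. Since $1-e^{-b}(1+b)\le b^2/2$ for $b\ge0$, this gives
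$$F'(x)-F'(y)\le e^{\delta G(x)-\delta^2}(G(x)-G(y))+\tfrac12\delta^3e^{\delta G(x)}1_{\{x\ne y\}}.$$
This certifies $F'$, the last term being charged to the new block.

Write $b=\delta^2$. As $n\to\infty$, we have
$$\operatorname{Var}F'\to e^{2b}(1-e^{-b})/b\ge e^{3b/2}.$$
The mean squared norm of the new certificate has limit at most $(1+\varepsilon+be^{2b}/4)/r$. Letting $\varepsilon\to0$,
$$r/V_k\le e^{-3b/2}+\tfrac b4e^{b/2}.$$
The right side is convex in $b$. It equals $1$ at $b=0$ and is less than $2/3$ at $b=1$. So it is at most $1-b/3\le(1+b/6)^{-2}$. Thus $\sqrt{V_k}\ge\sqrt r+a_k/6$.

**Step 2.** Let $r<(1+\theta/6)^2$. Form $G$ as above from a function with $L$ levels and $E\|\alpha\|^2<1/r$, this time without adding a block. For $A=\{G\le-s\}$, Lemma 3.1.2 gives
$$f(A,x)\ge\sqrt r\,(G(x)+s)_+$$
outside a set whose probability tends to zero.

Let $\Phi$ be the standard normal distribution function. Considering the points with $G\ge s$, we see that (3.1.1) implies $\Phi(-s)^2\le e^{-rs^2/\kappa}$. Letting $s\to\infty$ gives $\kappa\ge r$.

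For the last assertion, take $s=-0.01$ and $r$ close to $(1+\theta/6)^2$, and use $\Phi(-0.6)>1/4$. ∎

Next we show that the blocks must be nested.

**Proposition 4.2.** *Let $P$ be uniform on the $n\times n$ matrices of signs, and let $v$ range over the rows and the columns. For large $n$, there is a set $A$ with $P(A)\ge1/3$ such that, with probability at least $1/7$,*
$$\min_\nu\sum_v\nu(y_v\ne x_v)^2\ge n^{1/5}/2.$$

*Proof.* Let $\Gamma$ be the set of matrices in which every submatrix with at most $n^{3/5}$ rows and columns in total has a sum of absolute value at most $n/4$. By Hoeffding's inequality,
$$P(\Gamma^c)\le2(2n+1)^{n^{3/5}}\exp(-n^{4/5}/8)\to0.$$
Let $A$ consist of the matrices of $\Gamma$ whose total sum is at most $0$. Consider $x\in\Gamma$ with total sum at least $n$. Such matrices have limiting probability $\Phi(-1)>1/7$.

Any $y\in A$ agrees with $x$ outside the submatrix formed by the rows and columns in which they differ. The sums of $x$ and $y$ over this submatrix differ by at least $n$. So there are more than $n^{3/5}$ such rows and columns. Thus $\sum_v\nu(y_v\ne x_v)\ge n^{3/5}$ for every $\nu$ on $A$. Apply Cauchy–Schwarz to these $2n$ terms. ∎

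# II. Application

## 5. Suprema of sums of nested variables

Consider a hierarchy in which each coordinate belongs to at most $L$ blocks.

**Theorem 5.1.** *Let $F$ be a measurable function on $\Omega$ with median $M$. Assume that for each $x$ there are numbers $\alpha_v(x)\ge0$, with $\sum_v\alpha_v(x)^2\le\sigma^2$, such that*
$$F(x)-F(y)\le\sum_v\alpha_v(x)1_{\{x_v\ne y_v\}}\quad\text{for all }y.$$
*Then, for $t>0$,*
$$P(|F-M|\ge t)\le4\exp\Big(-\frac{t^2}{(352\,L\sigma)^2}\Big).$$

*Proof.* Take $a_v=1/L$, so that $\theta\le1$. If $A\subset\{F\le b\}$ is compact, Lemma 3.1.2 gives $F(x)\le b+L\sigma f(A,x)$. By (3.1.1) and inner regularity,
$$P(F\le b)\,P(F\ge b+t)\le\exp\big(-t^2/(352L\sigma)^2\big).$$
Use this with $b=M$ and with $b=M-t$. ∎

**Comment.** The scale $L\sigma$ is optimal. Indeed, take Theorem 4.1 with $L-1$ levels of weight one, and regard the coordinates as one more level. By the minimax theorem,
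$$f(A,x)=\max_{\sum\alpha_u^2\le1}\ \min_{y\in A}\sum_u\alpha_u1_{\{x_u\ne y_u\}}.$$
Hence $F=f(A,\cdot)$ satisfies the hypothesis with $\sigma=1$. It has median zero, and it is at least $L/12$ with probability at least $1/4$. When the $\alpha_v$ do not depend on $x$, Theorem 2.1 gives the smaller scale $\sqrt L\,\sigma$.

**Corollary 5.2.** *Let $X_1,\dots,X_N$ be independent. For each block $v$, let $\zeta_v$ be an arbitrary measurable function of $(X_i)_{i\in v}$, with values in an interval of length one. Let $\mathcal A$ be a compact set of families $(\alpha_v)$ of real numbers with $\sum_v\alpha_v^2\le\sigma^2$. Then*
$$F=\sup_{\alpha\in\mathcal A}\sum_v\alpha_v\zeta_v$$
*satisfies the conclusion of Theorem 5.1.*

*Proof.* At each point, use the absolute values of a maximizing family. ∎

For one level, this is [T1, Theorem 8.1.1] up to the constant. With several levels, the $\zeta_v$ can be strongly dependent, since the variable attached to a block may be a function of those attached to its sub-blocks. For example, for the dyadic intervals of $\{1,\dots,N\}$, the fluctuations of $F$ are at most of order $\sigma\log N$, whatever the functions $\zeta_v$ are.
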